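\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Sp}{\mathbb S}
\newcommand{\g}{\mathfrak g}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\iK}{\mathring K}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
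\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A Noether theorem for random locations\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Luo, Shen and Shen proved a conservation law for random locations on the line that are stationary under a flow. We extend it to Lie groups acting on manifolds of any dimension. One positive flux measure serves all the generators of the group. The only geometric hypothesis is a cone condition on the window, which is necessary for convex windows and groups of translations. For stationary locations in convex bodies of $\R^n$ we obtain a sharp total variation constraint and a pointwise bound on the density. For balls the optimal pointwise bound is a packing density.
\end{abstract}

\section{Introduction}

Noether's theorem \cite{noether} attaches a conservation law to every continuous symmetry of a mechanical system. Its laws fit together: translations, rotations and dilations all give components of one object, the momentum map. Stochastic versions exist for variational problems \cite{yasue}, diffusions \cite{tz} and Markov processes \cite{baez}.

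Random locations, such as the point where a process attains its maximum over an interval, have a theory of the same kind. Samorodnitsky and Shen \cite{ssa,ssb} showed that for a stationary process the law of such a location has a density inside the interval. They found the optimal bound on this density and the constraints on its total variation. Shen treated stationary increments \cite{shen16} and self-similarity \cite{shen18}. Luo, Shen and Shen \cite[Theorem 3.8]{lss} then identified the underlying conservation law. Suppose that a location is stationary under a flow $\varphi$ on $\R$ with isolated fixed points, and that the interval contains no fixed point. Then the density $f$ satisfies
\begin{equation}\label{e:lss}
(\dot\varphi^0 f)'=\nu-\mu ,
\end{equation}
where $\mu$ and $\nu$ are positive measures describing exchanges through the two endpoints.

Less is known in higher dimension. Aurzada and Helmer \cite{ah} recently proved that the location of the maximum of a field with stationary increments has a density, in Euclidean balls and on homogeneous Riemannian manifolds. Isometries of higher dimensional domains are also discussed in the thesis \cite{thesis}; we know that discussion only through its mention in \cite{lss}. We are not aware of a version of \eqref{e:lss} beyond the line. Its proof straightens the flow into a translation and records the nearest competitor on each side of a point. Neither step is available for a non-commutative group, or when competitors can approach from a continuum of directions.

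The purpose of this paper is to prove the conservation law in that generality. Let a Lie group $G$ act on a manifold $M$, and let $F$ be the law of a $G$-stationary location in a compact window $K$. Under a cone condition on $K$, we construct one positive measure $\pi$ such that
\[
\dv(F\xi_M)=\int\ip q\xi\,\pi(\cdot,dq)\quad\text{inside $K$, for every generator $\xi$}
\]
(Theorem \ref{t:main}). When the action is transversal to $\partial K$, the variable $q$ is the momentum of an outer normal of $K$. On the line this gives \eqref{e:lss} for every $C^1$ flow and every interval, with no assumption on fixed points. On a homogeneous space it shows that the density in any Lipschitz window is locally of bounded variation. Some condition on the window is needed: for convex windows and groups of translations, ours is necessary and sufficient (Theorem \ref{t:iff}).

For a stationary location in a convex body $K\subset\R^n$ we also find optimal constants. With $h$ denoting the support function,
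\[
\int_{\iK}h_{K-x}(Df)\le n\,F(\iK)+(n-1)F(\partial K),
\]
and equality is attained for every $K$ (Theorem \ref{t:tv}). For $n=1$ this inequality is equivalent to the total variation constraints of \cite{ssb,lss}. Finally, the optimal bound on the density at the center of the unit ball is the largest number of points per unit volume in a $1$-separated subset of $\R^n$ (Theorem \ref{t:pack}).

As in \cite{shen16,lss}, we attach to each candidate point the set of points that beat it. The new step is to study the set of group elements $g$ for which the window $gK$ selects that candidate. This set has locally finite perimeter in $G$, and the conservation law is the expectation of its Gauss--Green formula.

Section 2 contains the definitions and examples. Section 3 proves the Noether theorem, derives its first consequences and examines its hypothesis. Section 4 studies the mass on the boundary of a convex window and deduces the optimal bounds.

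\section{Basic settings}

Throughout, $M$ is a smooth manifold and $G$ is a Lie group of dimension $m\ge1$, both second countable. The group acts on $M$ by a $C^1$ map $G\times M\to M$. We fix an inner product on the Lie algebra $\g$, and write $\Sp$ for the unit sphere of $\g^*$ and $dg$ for a right Haar measure. An element $\xi\in\g$ generates the vector fields
\[
\xi_M(x)=\frac{d}{dt}\Big|_{t=0}e^{t\xi}x\quad\text{on }M,\qquad \tilde\xi\phi(g)=\frac{d}{dt}\Big|_{t=0}\phi(ge^{t\xi})\quad\text{on }G.
\]
For a measure $F$, the generalized function $\dv(F\xi_M)$ is $\psi\mapsto-\int\xi_M\psi\,dF$.

Let $\cK$ be a $G$-invariant class of compact subsets of $M$ with non-empty interior, called \emph{windows}. We assume that $K_1\cap K_2$ is a window whenever $K_1,K_2$ are windows whose interiors meet. Intervals, boxes, convex bodies, and all compact sets with non-empty interior are examples. The next definition is that of \cite{lss}, with windows in place of intervals.

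\begin{definition}
An \emph{intrinsic random location} is a family of random variables $L(K)\in K\cup\{\infty\}$, $K\in\cK$, such that for each pair of windows $K_2\subseteq K_1$, almost surely:
\begin{enumerate}
\item if $L(K_1)\in K_2$, then $L(K_2)=L(K_1)$;
\item if $L(K_2)\ne\infty$, then $L(K_1)\neq\infty$.
\end{enumerate}
It is \emph{$G$-stationary} if $L(gK)\stackrel d=gL(K)$ for all $g\in G$ and $K\in\cK$, where $g\infty=\infty$.
\end{definition}

We do not assume that $L(gK)$ is jointly measurable in $g$ and the sample point, or that $L$ comes from an order on $M$. For one assertion we need information on pairs. Call $L$ \emph{pairwise stationary} if, in addition,
\[
\PP\big(L(gK)\in gH,\ L(gK')\ne L(gK)\big)
\]
is independent of $g$ for all windows $K,K'$ and Borel sets $H\subseteq\iK\cap\iK'$. This is automatic if $\cK$ contains the union of any two windows whose interiors meet, as is the case for intervals. Indeed, the probability then equals $\PP(L(gK)\in gH)-\PP(L(gK\cup gK')\in gH)$.

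\begin{example}
Let $X$ be a continuous random field on $M$ whose maximum on each window is almost surely attained at one point $L(K)$. (For Gaussian fields with non-degenerate increments, uniqueness is proved in \cite{kp}.) If the law of the increments of $X$ is $G$-invariant up to a positive factor, then $L$ is pairwise stationary. This covers fractional Brownian fields on $\R^n$ with the group of similarities, and L\'evy's Brownian fields on spheres and hyperbolic spaces with their isometry groups.
\end{example}

\begin{example}\label{ex:order}
Let $Y$ be a locally finite random set with a total order, and suppose that the law of the ordered set is $G$-invariant. Let $L(K)$ be the greatest point of $Y\cap K$, or $\infty$ if there is none. Then $L$ is pairwise stationary.
\end{example}

We now describe the admissible windows. For $\xi\in\g$ and $r>0$ put $\Gamma(\xi,r)=\{t\zeta:0<t<r,\ |\zeta-\xi|<r\}$.

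\begin{definition}
A window $K$ satisfies the \emph{cone condition} if there is $r\in(0,1)$ such that every $z\in K$ admits a unit vector $\xi\in\g$ with $\exp(\Gamma(\xi,r))z\subseteq K$.
\end{definition}

For $z\in\partial K$, let $I_z$ be the set of tangent vectors $v$ at $z$ such that, in a chart, $z'+tv'\in K$ for all $z'\in K$ near $z$, all $v'$ near $v$ and all small $t>0$. This is an open convex cone \cite{rock}. Its polar
\[
N_z=\{p\in T_z^*M:\ip pv\le0\text{ for all }v\in I_z\}
\]
is the usual outer normal cone when $K$ is convex or has a $C^1$ boundary. We call $K$ \emph{transversal} if for each $z\in\partial K$ there is $\xi$ with $\xi_M(z)\in I_z$.

In a chart, $e^{t\zeta}z'=z'+t(\xi_M(z)+o(1))$ as $(t,\zeta,z')\to(0,\xi,z)$. Hence $\xi_M(z)\in I_z$ implies that, for some $r>0$,
\begin{equation}\label{e:inward}
\exp(\Gamma(\xi,r))z'\subseteq K\quad\text{for all $z'\in K$ near $z$}.
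\end{equation}
By compactness, a transversal window satisfies the cone condition. If the action is smooth and transitive, every compact Lipschitz domain is transversal.

\begin{example}\label{ex:line}
Every interval $[a,b]$ satisfies the cone condition for every $C^1$ flow $\varphi$ on $\R$. To see this, fix $c\in(a,b)$. Orbits are monotone, so we may choose the direction of time so that $\varphi^t(a)\ge a$ for $t\ge0$. Then $a\le\varphi^t(z)\le\varphi^t(c)\le b$ for $z\in[a,c]$ and small $t\geq0$. The points of $[c,b]$ are treated in the same way.
\end{example}

\section{Main results}

We begin with the only consequence of the axioms that the proof of the main theorem uses.

\begin{lemma}\label{l:exchange}
Let $K_1,K_2$ be windows. Almost surely, if $L(K_1)\in\iK_1\cap\iK_2$, then either $L(K_2)=L(K_1)$ or $L(K_2)\in K_2\setminus K_1$.
\end{lemma}

\begin{proof}
On this event $L(K_1\cap K_2)=L(K_1)\neq\infty$, so $L(K_2)\ne\infty$. If $L(K_2)\in K_1$, then $L(K_2)=L(K_1\cap K_2)$.
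\end{proof}

Until the end of the proof of Theorem \ref{t:main}, $K$ is a fixed window satisfying the cone condition. After decreasing $r$, we may assume that only finitely many cones $\Gamma_j=\Gamma(\xi_j,r)$ are used, and that the sets $O_j=\exp(-\Gamma_j)$ are open. For $D\subseteq M$ let
\[
W(D)=\{g\in G: gK\cap D\ne\emptyset\}.
\]
If $y\in D$ and $z=g^{-1}y\in K$, then $(ge^{-\eta})^{-1}y=e^\eta z$. Therefore
\begin{equation}\label{e:cone}
\text{every $g\in W(D)$ satisfies $gO_j\subseteq W(D)$ for some $j$.}
\end{equation}
In Euclidean space such a cone property is known to bound the perimeter; see \cite[Theorem 5.8]{bclm}. We include the proof for groups. Hausdorff measure $\cH^{m-1}$ refers to any fixed Riemannian metric on $G$.

\begin{lemma}\label{l:perimeter}
For every compact $B\subseteq G$, $\ \sup_D\cH^{m-1}(B\cap\partial W(D))<\infty$.
\end{lemma}

\begin{proof}
Write $W=W(D)$. A point $g\in\partial W$ is a limit of points $g_i\in W$ satisfying \eqref{e:cone} with a common $j$. Since $O_j$ is open, $gO_j\subseteq\bigcup_ig_iO_j\subseteq\mathring W$. So $\partial W$ is the union of the sets $E_j=\{g\in\partial W:gO_j\subseteq\mathring W\}$, and $g^{-1}g'\notin O_j$ for $g,g'\in E_j$.

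Use a chart $u\mapsto g_0e^u$, $|u|<\rho$. We have $\log(e^{-u}e^{u'})=u'-u+O(\rho|u'-u|)$. Thus, if $\rho$ is small enough, independently of $D$, no two points of $E_j$ in the chart differ by a vector $-t\zeta$ with $t>0$ and $|\zeta-\xi_j|<r/2$. This places $E_j$ in the graph of a Lipschitz function over $\xi_j^\perp$, with constant depending only on $r$. Finitely many such charts cover $B$.
\end{proof}

In particular $\partial W(D)$ is a closed null set. The open set $U=G\setminus\overline{W(D)}$ has $\partial U\subseteq\partial W(D)$, so it has locally finite perimeter \cite[Proposition 3.62]{afp}. The fields $\tilde\xi$ preserve $dg$. Hence De Giorgi's theorem \cite[Theorem 3.59]{afp}, applied in charts, gives a Radon measure $\sigma$ on $\partial U$ and a Borel map $q:\partial U\to\Sp$ such that
\begin{equation}\label{e:gg}
\int_U\tilde\xi\phi\,dg=\int\phi\,\ip q\xi\,d\sigma,\qquad\phi\in C_c^1(G),\ \xi\in\g .
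\end{equation}
Moreover, $\sigma$ is bounded on compact sets uniformly in $D$. At $\sigma$-almost every $g$, the blow-up of $U$ in the chart $u\mapsto ge^u$ is the half-space $\{u:\ip{q(g)}u<0\}$.

The next lemma is a weighted form of the formula for the derivative of a covariogram; compare \cite{galerne,kr}.

\begin{lemma}\label{l:rate}
As $t\downarrow0$, the measures $t^{-1}\one_U(g)\one_{U^c}(ge^{t\xi})\,dg$ converge vaguely to $\ip q\xi^+\sigma$. They are bounded on compact sets, uniformly in $D$ and $t\le1$.
\end{lemma}

\begin{proof}
The measures in question are $\delta_t^+dg$, where $\delta_t(g)=t^{-1}(\one_U(g)-\one_U(ge^{t\xi}))$. By right invariance and \eqref{e:gg}, for $\phi\in C_c^1(G)$,
\[
\int\phi\,\delta_t\,dg=\frac1t\int_U\big(\phi(g)-\phi(ge^{-t\xi})\big)dg=\frac1t\int_0^t\!\!\int\phi(ge^{-s\xi})\ip{q(g)}\xi\,\sigma(dg)\,ds .
\]
So $\delta_t\,dg$ is an average of small translates of $\ip q\xi\sigma$, and $\delta_t^+dg$ is at most the same average of translates of $\ip q\xi^+\sigma$. This proves the bound, and shows that any vague cluster point is at most $\ip q\xi^+\sigma$. A cluster point is also non-negative and at least $\ip q\xi\sigma$, so it equals $\ip q\xi^+\sigma$.
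\end{proof}

Now let $L$ be $G$-stationary, and let $F$ be the law of $L(K)$. Fix a countable dense set $G_0\subseteq G$. Define the set of candidates, and the competitors of a candidate $x\in S$, by
\[
S=\{L(gK):g\in G_0,\ L(gK)\in g\iK\},\qquad D_x=\{L(gK):g\in G_0,\ x\in g\iK\}\setminus\{x\}.
\]
By Lemma \ref{l:exchange}, $\infty\notin D_x$. Put $W_x=W(D_x)$ and $U_x=G\setminus\overline{W_x}$, and let $\sigma_x,q_x$ be given by \eqref{e:gg}.

These objects are measurable. Indeed, $S$ and $D_x$ are enumerated by countably many random variables. We have $g\in U_x$ exactly when $g$ lies in a member $O$ of a countable base with $OK\cap D_x=\emptyset$. Then $q_x\sigma_x$ is a random vector measure by \eqref{e:gg}, and its polar decomposition is obtained by differentiation of measures.

\begin{lemma}\label{l:cell}
Fix $g\in G$. Almost surely, for all $x\in S\cap g\iK$, we have $L(gK)\ne x$ if $g\in W_x$, and $L(gK)=x$ if $g\in U_x$.
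\end{lemma}

\begin{proof}
If $g\in W_x$, then $gK$ contains a point $L(g'K)\ne x$ with $g'\in G_0$ and $x\in g'\iK$. By Lemma \ref{l:exchange} this excludes $L(gK)=x$.

Let $g\in U_x$. By Lemma \ref{l:exchange}, $y=L(gK)\ne\infty$. By \eqref{e:cone}, $W(\{y\})$ contains an open set having $g$ in its closure. So there is $g'\in G_0\cap U_x$ with $x\in g'\iK$ and $y\in g'K$. The point $L(g'K)$ belongs to $D_x\cup\{x\}$, and $g'K$ misses $D_x$, so $L(g'K)=x$. Lemma \ref{l:exchange}, with $K_1=g'K$ and $K_2=gK$, gives $y=x$.
\end{proof}

For compact sets $A\subset\iK$ and $B\subseteq G$, let
\[
S(A,B)=\{L(gK):g\in G_0\cap B,\ L(gK)\in gA\}.
\]
Choose a neighborhood $O$ of the identity with $O^{-1}OA\subset\iK$. By Lemma \ref{l:exchange}, all $g$ in one set $g_0O$ contribute the same point, if any. Hence
\begin{equation}\label{e:count}
\#S(A,B)\le N(A,B)\quad\text{a.s.},
\end{equation}
where $N(A,B)$ is a finite number that does not depend on $L$. This is the separation argument of \cite{ssa}, also used in \cite{ah}.

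Let $\chi\in C_c(G)$ and $\psi\in C_c(\iK)$ be supported in $B$ and $A$. If $\chi(g)\psi(g^{-1}x)\ne0$ at some point of $\overline{U_x}$, then the same is true at a point of $U_x\cap G_0$, so $x\in S(A,B)$ by Lemma \ref{l:cell}. Thus the sums over $S$ in the rest of this section have a bounded number of non-zero terms.

\begin{proposition}\label{p:average}
For $\chi\in C_c(G)$ and $\psi\in C_c(\iK)$,
\begin{equation}\label{e:average}
\EE\sum_{x\in S}\int_{U_x}\chi(g)\psi(g^{-1}x)\,dg=\int\chi\,dg\int\psi\,dF.
\end{equation}
If $L$ is pairwise stationary and $e^{-t\xi}\supp\psi\subset\iK$, then also
\begin{equation}\label{e:average2}
\EE\sum_{x\in S}\int_{U_x}\chi(g)\psi(g^{-1}x)\one_{U_x^c}(ge^{t\xi})\,dg=\int\chi\,dg\ \ \EE\big[\psi(L(K));\,L(e^{t\xi}K)\ne L(K)\big].
\end{equation}
\end{proposition}

\begin{proof}
Let $\lambda_i$ be finitely supported positive measures on $G_0$ converging vaguely to $dg$. The random variable
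\[
\int\chi(g)\psi(g^{-1}L(gK))\,\lambda_i(dg)=\sum_{x\in S(A,B)}\int\chi(g)\psi(g^{-1}x)\one_{\{L(gK)=x\}}\,\lambda_i(dg)
\]
is bounded uniformly in $i$. By stationarity its expectation is $\int\chi\,d\lambda_i\int\psi\,dF$. By Lemma \ref{l:cell}, the indicator may be replaced by $\one_{U_x}(g)$ outside the closed null set $\partial W_x$, which contains $\partial U_x$. The portmanteau theorem shows that the sum converges almost surely to the sum in \eqref{e:average}. Bounded convergence proves \eqref{e:average}.

For \eqref{e:average2}, insert the factor $\one_{\{L(ge^{t\xi}K)\ne L(gK)\}}$. In the term indexed by $x$ it equals $\one_{U_x^c}(ge^{t\xi})$ outside the closed null set $(\partial W_x)e^{-t\xi}$, again by Lemma \ref{l:cell}. The same argument applies.
\end{proof}

Fix a smooth $\chi\ge0$ with compact support and $\int\chi\,dg=1$. We define the \emph{flux measure} $\pi$ on $\iK\times\Sp$ by
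\begin{equation}\label{e:pi}
\int\Phi\,d\pi=\EE\sum_{x\in S}\int\chi(g)\,\Phi\big(g^{-1}x,q_x(g)\big)\,\sigma_x(dg),\qquad\Phi\in C_c(\iK\times\Sp).
\end{equation}
We can now prove the main result.

\begin{theorem}\label{t:main}
Let $L$ be a $G$-stationary intrinsic random location, let $K$ be a window satisfying the cone condition, and let $F$ be the law of $L(K)$. Then $\pi$ is a Radon measure, bounded on compact subsets of $\iK\times\Sp$ by constants that do not depend on $L$. It has the following properties.
\begin{enumerate}[(i)]
\item For every $\xi\in\g$,
\begin{equation}\label{e:noether}
\dv(F\xi_M)=\int\ip q\xi\,\pi(\cdot,dq)\quad\text{in }\iK.
\end{equation}
\item If $L$ is pairwise stationary, then for every $\xi\in\g$, vaguely in $\iK$,
\[
\lim_{t\downarrow0}\frac1t\,\PP\big(L(K)\in\cdot\,,\ L(e^{t\xi}K)\ne L(K)\big)=\int\ip q\xi^+\,\pi(\cdot,dq).
\]
\item If $K$ is transversal, then for $\pi$-almost every $(x,q)$ there are $z\in\partial K$ and $p\in N_z$ such that $\ip q\xi=\ip p{\xi_M(z)}$ for all $\xi\in\g$.
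\end{enumerate}
\end{theorem}

\begin{proof}
The bound on $\pi$ follows from \eqref{e:count} and the uniform bound on $\sigma_x$.

(i) Let $\psi\in C_c^1(\iK)$. Applying \eqref{e:gg} to $\phi(g)=\chi(g)\psi(g^{-1}x)$ gives
\[
\int_{U_x}\Big[(\tilde\xi\chi)(g)\psi(g^{-1}x)-\chi(g)(\xi_M\psi)(g^{-1}x)\Big]dg=\int\chi(g)\psi(g^{-1}x)\ip{q_x(g)}\xi\,\sigma_x(dg).
\]
Sum over $x\in S$ and take expectations. By \eqref{e:average} the left side becomes
\[
\int\tilde\xi\chi\,dg\int\psi\,dF-\int\xi_M\psi\,dF=-\int\xi_M\psi\,dF,
\]
since $dg$ is right invariant. The right side becomes $\int\psi(x)\ip q\xi\,\pi(dx,dq)$.

(ii) Divide \eqref{e:average2} by $t$ and apply Lemma \ref{l:rate} to each term. The bound in that lemma and \eqref{e:count} justify taking the limit under the expectation.

(iii) Let $g\in\partial U_x$ be a point where the blow-up is the half-space determined by $q=q_x(g)$. Choose $g_i\to g$ and $y_i\in D_x$ with $z_i=g_i^{-1}y_i\in K$, and pass to a subsequence with $z_i\to z$. If $z\in\iK$, then $y_i\in g\iK$ for large $i$, so $g\in\mathring W_x$, which is false. Hence $z\in\partial K$.

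Suppose that $\xi_M(z)\in I_z$. By \eqref{e:inward}, there is $r'>0$ such that $g_i\exp(-\Gamma(\xi,r'))\subseteq W_x$ for all large $i$. As in Lemma \ref{l:perimeter}, it follows that $g\exp(-\Gamma(\xi,r'))\subseteq W_x$ if $r'$ is small. Blowing up at $g$ gives $\ip q\xi\le0$.

Thus $q$ lies in the polar of $\Lambda^{-1}(I_z)$, where $\Lambda\xi=\xi_M(z)$. The range of the linear map $\Lambda$ meets the open convex cone $I_z$. By the Hahn--Banach theorem, this polar is $\Lambda^*(N_z)$, which is the assertion.
\end{proof}

\begin{remark}
Let $G=\R$ act on $M=\R$ by a $C^1$ flow $\varphi$, and let the windows be the intervals. Then $\Sp=\{\pm1\}$. By Example \ref{ex:line} the theorem applies to every $[a,b]$. It says that $\dot\varphi^0F$ has a c\`adl\`ag density $u$ on $(a,b)$, with
\[
u(x_2)-u(x_1)=\pi\big((x_1,x_2]\times\{1\}\big)-\pi\big((x_1,x_2]\times\{-1\}\big).
\]
For the translation flow, (ii) and \cite[Proposition 3.7]{lss} identify the two measures on the right with $\nu$ and $\mu$. After the change of variable used there, we recover \eqref{e:lss}. The fixed points of $\varphi$ need not be isolated, and may lie in $[a,b]$.
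\end{remark}

Identity \eqref{e:noether} yields a conserved quantity for a window that moves along the flow. Let $F_t$ be the law of $L(e^{t\xi}K)$.

\begin{corollary}
Under the assumptions of Theorem \ref{t:main}, let $\psi\in C_c^1(M)$ be supported in $e^{t\xi}\iK$ for every $t\in[0,T]$. Then
\[
\int\psi\,dF_t+\int_0^t\!\!\int\psi(e^{s\xi}x)\ip q\xi\,\pi(dx,dq)\,ds
\]
is constant on $[0,T]$.
\end{corollary}

\begin{proof}
The first term equals $\int\psi\circ e^{t\xi}\,dF$, whose derivative is $\int\xi_M(\psi\circ e^{t\xi})\,dF$. Now apply \eqref{e:noether}.
\end{proof}

\begin{corollary}\label{c:bv}
Under the assumptions of Theorem \ref{t:main}, suppose that the action is smooth and transitive. Then $F$ has a density in $\iK$ that is locally bounded and locally of bounded variation, with bounds that do not depend on $L$.
\end{corollary}

\begin{proof}
Let $\psi\ge0$ be continuous and supported in a compact set $A\subset\iK$, and put $B=\supp\chi$. By \eqref{e:count} and \eqref{e:average},
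\[
\int\psi\,dF\le N(A,B)\sup_{x\in BA}\int\chi(g)\psi(g^{-1}x)\,dg\le C\int\psi\,d\mathrm{vol},
\]
because the maps $g\mapsto g^{-1}x$ are submersions. This gives a locally bounded density. Locally each coordinate field can be written as $\partial_j=\sum_ia_i\xi^i_M$ with smooth $a_i$. Then $\partial_j\psi=\sum_i[\xi_M^i(a_i\psi)-\psi\,\xi^i_Ma_i]$, and \eqref{e:noether} gives $|\int\partial_j\psi\,dF|\le C\sup|\psi|$.
\end{proof}

Since one measure serves all the generators, additional symmetries improve the regularity. The following result extends the derivative bounds of \cite{shen18} to all dimensions, and applies to fractional Brownian fields. Here $h_{K-x}(p)=\max_{z\in K}\ip p{z-x}$.

\begin{corollary}
Let $L$ be indexed by the convex bodies of $\R^n$ and stationary under translations and positive dilations. The density of $L(K)$ in $\iK$ has a locally Lipschitz version $f$, and $h_{K-x}(\nabla f(x))\le nf(x)$ almost everywhere. This version is either identically zero or everywhere positive.
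\end{corollary}

\begin{proof}
Let $p=p(q)\in\R^n$ be the restriction of $q$ to the translations. By (iii), the value of $q$ on the generator of dilations is $\ip pz=h_K(p)$. Hence \eqref{e:noether} gives
\[
Df=\int p\,\pi(\cdot,dq),\qquad nf+\ip x{Df}=\int h_K(p)\,\pi(\cdot,dq).
\]
Subtracting, we obtain $nf(x)\,dx=\int h_{K-x}(p)\,\pi(dx,dq)$. Since $h_{K-x}(p)\ge|p|\dist(x,\partial K)$, we get $|Df|\le nf\,dx/\dist(x,\partial K)$. As $f$ is locally bounded, it is locally Lipschitz. The inequality follows from the sublinearity of $h_{K-x}$, and the dichotomy from Gronwall's lemma.
\end{proof}

It is natural to ask whether a conservation law holds with no condition on the window. It does not, and for translations and convex windows the cone condition is exactly what is needed.

\begin{theorem}\label{t:iff}
Let a linear subspace $V\neq\{0\}$ of $\R^n$ act by translations, let the windows be the convex bodies, and let $K$ be one of them. The following are equivalent.
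\begin{enumerate}[(a)]
\item The inradii of the sections $K\cap(z+V)$, $z\in\iK$, computed in $z+V$, are bounded away from zero.
\item $K$ satisfies the cone condition.
\item For every $V$-stationary intrinsic random location and every $\xi\in V$, the derivative $\partial_\xi F$ is a Radon measure in $\iK$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). By taking limits, every non-empty section contains a ball of a fixed radius. The convex hull of this ball and a point $z$ of the section contains a cone at $z$ of a fixed size. This proves (b). Theorem \ref{t:main} shows that (b) implies (c).

Suppose that (a) fails, so that $m=\dim V<n$. Choose $z_k\in\iK$ such that $Q_k=(K-z_k)\cap V$ has inradius at most $4^{-k}$. We may assume that $\iK$ contains $A=B+B'$, where $B\subset V$ and $B'\subset V^\perp$ are closed balls centered at $0$. Sections through $A$ have inradii bounded below, so we may also assume that each $z_k+V$ misses $A$. Choose distinct points $x_k$ in the interior of $B'$.

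There is a finite set $Y_k\subset Q_k-B$ such that $E_k=\bigcup_{y\in Y_k}(Q_k-y)$ has perimeter at least $e^{-1}|B|4^k$ in the interior of $B$. Indeed, take for $Y_k$ a Poisson process of intensity $1/|Q_k|$. By the Mecke formula the mean perimeter is $e^{-1}|B|\Per(Q_k)/|Q_k|$. The volume of a convex body is at most its inradius times its perimeter, so some realization works.

The clusters $\{x_k\}\cup(z_k+Y_k)$ are uniformly bounded. Fix a lattice $\Lambda\subset V$ so sparse that no translate of $K$ meets two different $\Lambda$-translates of a cluster. Repeat the $k$-th cluster along $\Lambda$ and shift it by a uniform element of $V/\Lambda$. Rank the copies of $z_k+Y_k$ above the copies of $x_k$, and use the lexicographic order within each kind. Example \ref{ex:order} gives a $V$-stationary location $L_k$. For $w\in B$, a copy of $x_k$ located at $x_k+w$ is selected by $K$ exactly when $w\notin E_k$. So the law of $L_k(K)$, restricted to $A$, is
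\[
c\,\one_{B\setminus E_k}(w)\,dw\otimes\delta_{x_k},\qquad c=1/|V/\Lambda|.
\]

Let $L=L_k$ with probability $2^{-k}$, $k\ge1$. If (c) held, the gradient of $F$ along $V$ would have finite total variation $C$ on $A$. Test it against $X(w)\psi(w')$, where $X$ is a smooth vector field supported inside $B$ with $|X|\le1$, and let the cutoff $\psi$ decrease to $\one_{\{x_k\}}$. This gives $2^{-k}c\,e^{-1}|B|4^k\le C$ for all $k$, which is impossible.
\end{proof}

For example, under horizontal translations of the plane the conservation law holds for a square with horizontal sides, and can fail for a disc.

\section{Boundary behavior and optimal bounds}

In this section the windows are the convex bodies of $\R^n$, and $L$ is stationary under all translations. We write $F_K$ for the law of $L(K)$ on $K\cup\{\infty\}$ and $f_K$ for its density in $\iK$, which exists by Corollary \ref{c:bv}. If $Q\subseteq K$, the axioms give $F_K\le F_Q$ on $Q$ and $F_K(\{\infty\})\le F_Q(\{\infty\})$.

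We place the origin in $\iK$, and let $s=1-t\in(0,1)$. For $k\in K$ the window $sK+tk$ is contained in $K$. Hence
\begin{equation}\label{e:shrink}
F_{sK}(H)\ge F_K(H+tk)\qquad\text{for $k\in K$ and Borel $H\subseteq sK$}.
\end{equation}
Suppose that $T$ is a locally bi-Lipschitz map from an open subset of $\iK$ into $s\iK$, with $x-T(x)\in tK$. Applying \eqref{e:shrink} to small balls around Lebesgue points gives
\begin{equation}\label{e:T}
f_{sK}(T(x))\ge f_K(x)\quad\text{a.e.}
\end{equation}
The choice $T(x)=sx$ yields
\begin{equation}\label{e:interior}
F_{sK}(sH)\ge s^nF_K(H)\qquad\text{for Borel }H\subseteq\iK.
\end{equation}
We need a similar estimate on the boundary. We prove it first for polytopes.

\begin{lemma}\label{l:faces}
If $Q$ is a polytope with $0\in\mathring Q$, then $F_{sQ}(s\,\partial Q)\ge s^{n-1}F_Q(\partial Q)$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the relative interior of a face of dimension $j\le n-1$. It suffices to show that $F_{sQ}(s\Phi)\ge s^jF_Q(\Phi)$. For $j=0$ this is \eqref{e:shrink}. For $j\ge1$, let $B_\delta$ be the $j$-dimensional ball of radius $\delta$ centered at $0$ and parallel to $\Phi$. Put $\Phi_\delta=\{x\in\Phi:x+B_{\delta/s}\subseteq\Phi\}$. For $x\in\Phi_\delta$, \eqref{e:shrink} with $k=x$ gives $F_{sQ}(sx+B_\delta)\ge F_Q(x+B_\delta)$. Integrate over $x\in\Phi_\delta$ and divide by $|B_\delta|$ to obtain
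\[
s^{-j}F_{sQ}(s\Phi)\ge F_Q(\{y:y+B_\delta\subseteq\Phi_\delta\}).
\]
Now let $\delta\downarrow0$.
\end{proof}

\begin{lemma}\label{l:cont}
If convex bodies $Q_i\subseteq K$ converge to $K$ in the Hausdorff metric, then $F_{Q_i}\to F_K$ in total variation on compact subsets of $\iK$.
\end{lemma}

\begin{proof}
Fix $\rho<s<1$. For large $i$ we have $F_K\le F_{Q_i}\le F_{sK}$ on $\rho K$. So it is enough to prove that $\limsup_{s\uparrow1}F_{sK}(\rho K)\le F_K(\rho K)$.

Choose a polytope $Q$ with $sQ\subseteq K\subseteq Q$. Put $u=s^2$, assume $u>\rho$, and let $H=(\rho/u)K$. Apply \eqref{e:interior} to $\mathring Q\setminus H$, Lemma \ref{l:faces} to $\partial Q$, and monotonicity to the mass at $\infty$. Adding the three inequalities gives $1-F_{uQ}(uH)\ge u^n(1-F_Q(H))$. Since $\rho K\subseteq uQ\subseteq sK$,
\[
F_{sK}(\rho K)\le F_{uQ}(uH)\le1-u^n+F_Q(H)\le1-u^n+F_K((\rho/u)K).
\]
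The right side tends to $F_K(\rho K)$ as $s\uparrow1$.
\end{proof}

\begin{proposition}\label{p:boundary}
For every convex body $K$ and every $s\in(0,1)$,
\[
1-F_{sK}(s\iK)\ge s^{n-1}F_K(\partial K)+F_K(\{\infty\}).
\]
\end{proposition}

\begin{proof}
Let $Q\subseteq K$ be a polytope with $0\in\mathring Q$ and gauge function $\gamma$, and let $0<\delta<s$. The map $T(x)=x-tx/\gamma(x)$ sends $\{1-\delta<\gamma<1\}$ bijectively onto $\{s-\delta<\gamma<s\}$. Its Jacobian is
\[
\Big(1-\frac t{\gamma(x)}\Big)^{n-1}\ge c:=\Big(\frac{s-\delta}{1-\delta}\Big)^{n-1},
\]
and $c\le s^{n-1}$. By \eqref{e:T} for $Q$ and Lemma \ref{l:faces},
\begin{align*}
1-F_{sQ}((s-\delta)Q)&\ge c\,F_Q\big(Q\setminus(1-\delta)Q\big)+F_Q(\{\infty\})\\
&\ge c\,\big[1-F_Q((1-\delta)Q)\big]+(1-c)F_K(\{\infty\}).
\end{align*}
Let $Q$ tend to $K$. By Lemma \ref{l:cont} and absolute continuity, the inequality between the first and last expressions holds with $K$ in place of $Q$. Letting $\delta\downarrow0$ finishes the proof.
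\end{proof}

We can now bound the flux. Here $\Sp$ is the unit sphere of $\R^n$, and $h_{K-x}(Df)$ denotes the measure $h_{K-x}\big(\tfrac{dDf}{d|Df|}(x)\big)\,|Df|(dx)$.

\begin{theorem}\label{t:tv}
For every convex body $K\subset\R^n$ and every stationary intrinsic random location, $F=F_K$ and $f=f_K$ satisfy
\begin{equation}\label{e:tv}
\int_{\iK}h_{K-x}(Df)\le\int h_{K-x}(q)\,\pi(dx,dq)\le n\,F(\iK)+(n-1)F(\partial K).
\end{equation}
In particular, $\int_{\iK}\dist(x,\partial K)\,|Df|(dx)\le n$. For every $K$ there is a location for which all three terms of \eqref{e:tv} equal $n$.
\end{theorem}

\begin{proof}
The first inequality follows from $Df=\int q\,\pi(\cdot,dq)$ and sublinearity. For the second, fix $\psi\in C_c^\infty(\iK)$ with $0\le\psi\le1$. We first show that
\begin{equation}\label{e:had}
\liminf_{t\downarrow0}\frac1t\Big(\int\psi\,dF_{sK}-\int\psi\,dF\Big)\ge\int\psi(x)h_K(q)\,\pi(dx,dq).
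\end{equation}

Let $t$ be so small that $\supp\psi\subseteq sK$ and $\supp\psi+tK\subset\iK$. Suppose that $x\in S$, $w\in G_0\cap(U_x+t\iK)$ and $x-w\in\supp\psi$. There is $v\in G_0\cap U_x$ with $w-v\in t\iK$. Then $x\in v+\iK$, so $L(v+K)=x$ by Lemma \ref{l:cell}. Since $x\in w+sK\subseteq v+K$, also $L(w+sK)=x$. Consequently, almost surely,
\[
\psi\big(L(w+sK)-w\big)\ge\sum_{x\in S}\psi(x-w)\one_{U_x+t\iK}(w),\qquad w\in G_0.
\]
Integrate against $\chi\lambda_i$, with $\lambda_i$ as in Proposition \ref{p:average}, and take expectations. The sets $U_x+t\iK$ are open and contain $U_x$. The portmanteau theorem, Fatou's lemma and \eqref{e:average} therefore give
\begin{equation}\label{e:dilate}
\int\psi\,dF_{sK}-\int\psi\,dF\ge\EE\sum_{x\in S}\int_{(U_x+t\iK)\setminus U_x}\chi(w)\psi(x-w)\,dw .
\end{equation}

For each $k\in\iK$, Lemma \ref{l:rate} shows that $t^{-1}\one_{(U_x+tk)\setminus U_x}\,dw$ converges vaguely to $\ip{q_x}k^+\sigma_x$. Hence, for finitely many $k_i\in\iK$ and continuous $\phi_i\ge0$ with $\sum_i\phi_i\le1$, the lower limit of $t^{-1}$ times the integral in \eqref{e:dilate} is at least
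\[
\int\chi(w)\psi(x-w)\sum_i\phi_i(w)\ip{q_x(w)}{k_i}^+\,\sigma_x(dw).
\]
Taking the supremum over these choices replaces the inner sum by $h_K(q_x(w))$. Fatou's lemma and \eqref{e:pi} now prove \eqref{e:had}.

By \eqref{e:interior}, $H\mapsto F_{sK}(sH)-s^nF(H)$ is a positive measure on $\iK$. Proposition \ref{p:boundary} bounds its total mass, so
\begin{equation}\label{e:mass}
\int\psi(x/s)\,F_{sK}(dx)-s^n\int\psi\,dF\le(1-s^n)F(\iK)+(1-s^{n-1})F(\partial K).
\end{equation}
We have $\psi(x/s)=\psi(x)+t\ip x{\nabla\psi(x)}+O(t^2)$ uniformly. By Lemma \ref{l:cont}, and by \eqref{e:noether} applied to the functions $x_i\psi$,
\[
\lim_{t\downarrow0}\int\ip x{\nabla\psi}\,dF_{sK}=\int\ip x{\nabla\psi}\,dF=-n\int\psi\,dF-\int\psi(x)\ip qx\,\pi(dx,dq).
\]
Divide \eqref{e:mass} by $t$, let $t\downarrow0$ and use \eqref{e:had}. The terms $n\int\psi\,dF$ cancel, leaving
\[
\int\psi(x)\big(h_K(q)-\ip qx\big)\,\pi(dx,dq)\le nF(\iK)+(n-1)F(\partial K).
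\]
Letting $\psi\uparrow1$ proves \eqref{e:tv}.

It remains to attain equality. By Fubini's theorem, $\cH^{n-1}(\partial K\cap(\partial K-\lambda))=0$ for almost every $\lambda\in\R^n$. So there is a lattice $\Lambda$ with $K+\Lambda=\R^n$ whose non-zero elements all have this property. In Example \ref{ex:order}, take a uniform translate of $\Lambda$ with the lexicographic order $\succ$. Then $L(K)$ is uniformly distributed on the fundamental domain
\[
C=K\setminus\bigcup_{\lambda\in\Lambda,\ \lambda\succ0}(K-\lambda).
\]

Let $\partial^*C$ be the reduced boundary and $\nu$ the outer normal of $C$. The translates of $C$ form a locally finite partition into sets of finite perimeter. Hence almost every $x\in\partial^*C$ lies in $\partial^*(C-\lambda)$ for exactly one $\lambda\ne0$, with the opposite normal \cite[Theorem 4.17]{afp}. The map $x\mapsto x+\lambda$ is thus an involution of $\partial^*C$ that preserves $\cH^{n-1}$ and reverses $\nu$. If $\lambda\succ0$, then $x+\lambda\in\partial K$, because $\overline C$ misses $\iK-\lambda$. By the choice of $\Lambda$, almost every such $x$ lies in $\iK$. So the involution exchanges $\partial^*C\cap\iK$ and $\partial^*C\cap\partial K$. On the latter set $h_K(\nu)=\ip x\nu$. Therefore
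\[
|C|\int_{\iK}h_{K-x}(Df)=\int_{\partial^*C\cap\iK}\big(h_K(-\nu)+\ip x\nu\big)d\cH^{n-1}=\int_{\partial^*C}\ip x\nu\,d\cH^{n-1}=n|C|.\qedhere
\]
\end{proof}

\begin{remark}
For $K=[a,b]$, \eqref{e:tv} gives
\[
\int(b-x)\,(Df)^+(dx)+\int(x-a)\,(Df)^-(dx)\le\int_a^bf\,dx.
\]
Write $f(x)=c+(Df)^+((a,x])+(Df)^-((x,b))$ and integrate. The inequality then says exactly that $c\ge0$. This is equivalent to the total variation constraints of \cite{ssb} and \cite[Corollary 3.10]{lss}.
\end{remark}

Finally we bound the density itself. For an origin-symmetric convex body $\Sigma$, let
\[
\Delta(\Sigma)=\lim_{R\to\infty}R^{-n}\max\{\#Y:\ Y\subset[0,R]^n,\ y-y'\notin\mathring\Sigma\text{ for distinct }y,y'\in Y\}.
\]
Equivalently, $\Delta(\Sigma)$ is $2^n/|\Sigma|$ times the density of the best packing by translates of $\Sigma$. For $x\in\iK$ put $\Sigma_x=(K-x)\cap(x-K)$, and let $B_r$ be the ball of radius $r$ centered at $0$.

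\begin{theorem}\label{t:pack}
For every $x\in\iK$,
\[
\limsup_{r\downarrow0}\frac{F_K(x+B_r)}{|B_r|}\le\Delta(\Sigma_x).
\]
In particular $f_K(x)\le\Delta(\Sigma_x)$ almost everywhere. Suppose that $K$ is an ellipsoid or a box, or that $K$ is symmetric about $x$. Then for each $c<\Delta(\Sigma_x)$ there is a stationary intrinsic random location with $f_K\ge c$ near $x$.
\end{theorem}

\begin{proof}
Fix $\theta<1$, and let $r$ be so small that $x+\theta\Sigma_x+B_r\subset\iK$. Call $v\in\ve\mathbb Z^n\cap[0,R]^n$ good if $L(v+K)\in v+x+B_r$. Let $v,v'$ be good, with locations $y,y'$. If $y-y'\in\theta\Sigma_x$, then both points lie in the interiors of both windows, so $y=y'$ by Lemma \ref{l:exchange}. Thus the good points give at most $(\theta^{-n}\Delta(\Sigma_x)+o(1))R^n$ distinct locations as $R\to\infty$, uniformly in $\ve$. Each location comes from at most $(1+o(1))|B_r|\ve^{-n}$ good points as $\ve\to0$. Each $v$ is good with probability $F_K(x+B_r)$. Take expectations, and let $\ve\to0$ and then $R\to\infty$. We get $F_K(x+B_r)\le\theta^{-n}\Delta(\Sigma_x)|B_r|$, which proves the bound.

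For the converse, choose $\ve>0$ and a periodic set $Y$ with at least $c$ points per unit volume whose non-zero differences avoid $(1+\ve)\Sigma_x$. Translate $Y$ uniformly and apply Example \ref{ex:order}. It suffices to order $Y$ so that a point lying near $x$ is always the greatest one in $K$.

If $K$ is symmetric about $x$, then $K-x'\subseteq(1+\ve)\Sigma_x$ for $x'$ near $x$, and the lexicographic order works.

If $K$ is an ellipsoid, an affine map reduces the problem to the unit ball. Order $Y$ by $\ip\cdot x$, breaking ties lexicographically. If $u\in K-x$ and $\ip ux\ge0$, then $|x-u|\le|x+u|\le1$, so $u\in\Sigma_x$. By compactness, for $x'$ near $x$ every $u\in K-x'$ with $\ip ux\geq0$ lies in $(1+\ve)\Sigma_x$. So a point of $Y$ at $x'$ has no greater point in $K$.

If $K=\prod_i[0,T_i]$, we may assume after reflections that $a_i:=T_i-x_i\le x_i$. Then $\Sigma_x=\prod_i[-a_i,a_i]$ and $\Delta(\Sigma_x)=\prod_ia_i^{-1}$. Take $Y=(1+\ve)\prod_ia_i\mathbb Z$ with the lexicographic order. For $x'$ near $x$, no lattice vector in $K-x'$ has a positive coordinate, as required.
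\end{proof}

For $n=1$ this is the optimal bound $\max\{1/(x-a),1/(b-x)\}$ of \cite{ssa}. At the center of the unit ball the optimal bound is $16$ for $n=8$ and $2^{24}$ for $n=24$, by the solutions of the sphere packing problem in these dimensions \cite{via,ckmrv}.

\begin{remark}
On the line, the total variation constraints describe all possible laws \cite{ssb}. For $n\ge2$, \eqref{e:tv} does not. On the unit ball, take a probability density proportional to $1+\beta\one_{B_\rho}$. For fixed $\beta$, the left side of \eqref{e:tv} tends to $0$ as $\rho\downarrow0$, yet for large $\beta$ the density violates Theorem \ref{t:pack}. We do not give a description of all possible laws in higher dimension. By Theorem \ref{t:pack}, any such description for the ball would determine the optimal sphere packing density in $\R^n$.
\end{remark}

\end{document}
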